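\documentclass{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{var}[thm]{Variant}
\numberwithin{equation}{section}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DR}{\mathrm{DR}}

\begin{document}

\title[A short proof of vanishing for Hodge ideals]{A short proof of vanishing for Hodge ideals of $\mathbb{Q}$-divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musta\c t\u a and Popa proved a Nadel-type theorem for the Hodge ideals of an effective $\mathbb{Q}$-divisor $D$ when $\mathscr{O}_X(\ell D)$ has an $\ell$-th root, and B.~Chen showed that the root is not needed. We give a short proof of Chen's theorem, including its nef case. Adding to $D$ a fraction of the universal divisor of a very ample linear system creates the missing root, and by Serre vanishing the new poles contribute no higher cohomology. We use no Kodaira-type theorem for Hodge modules or for logarithmic forms, and no induction on the dimension.
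\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be an effective $\QQ$-divisor with support $Z$ on a smooth complex variety $X$. On an open set where $D=\alpha\cdot\mathrm{div}(h)$, Saito's theory \cite{Sai90} gives the $\sD_X$-module $\sO_X(*Z)h^{-\alpha}$ a Hodge filtration. The Hodge ideals $I_p(D)$ of Musta\c t\u a and Popa \cite{MP19a,MP19b} record this filtration through the formula
$$F_p\big(\sO_X(*Z)h^{-\alpha}\big)=\cF_p(D)\,h^{-\alpha},\qquad \cF_p(D):=I_p(D)\otimes\sO_X(pZ).$$
The $\cF_p(D)$ form an increasing sequence of coherent subsheaves of $\sO_X(*Z)$, defined on all of $X$ and zero for $p<0$. We put
$$\cG_p(D):=\cF_p(D)/\cF_{p-1}(D).$$

The local $\sD_X$-modules themselves need not glue. They do when $\sO_X(\ell D)$ is the $\ell$-th power of a line bundle, and under this hypothesis Musta\c t\u a and Popa extended Nadel vanishing from the multiplier ideal $I_0(D)$ to all Hodge ideals \cite[Theorem 12.1]{MP19b}. Chen \cite[Theorem 1.1]{Che20} removed the hypothesis. Our purpose is to give a simpler proof of his result, which reads as follows.

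\begin{thm}[=Theorem \ref{van}]\label{thmA}
Let $D$ be an effective $\QQ$-divisor with support $Z$ on an $n$-dimensional smooth complex projective variety $X$. Let $\cL$ be a line bundle such that either
\begin{enumerate}
\item $\cL-D$ is ample, or
\item $\cL-D$ is nef and $Z$ contains the support of an ample effective divisor.
\end{enumerate}
Fix $k\geq 0$, and suppose that $I_p(D)=\sO_X(Z-\lceil D\rceil)$ and that $\cL((p+1)Z-\lceil D\rceil)$ is ample whenever $0\leq p\leq k-1$. Then
$$H^i\big(X,\omega_X\otimes\cL(kZ)\otimes I_k(D)\big)=0\quad\text{for } i\geq 2.$$
The same is true for $i=1$ provided that
$$H^{k-p}\big(X,\Omega_X^{n-k+p}\otimes\cL((p+1)Z-\lceil D\rceil)\big)=0\quad\text{for } 0\leq p\leq k-1.$$
\end{thm}

Chen assembles the sheaves $\cG_p(D)$ into Spencer complexes and identifies these with direct images of twisted logarithmic forms on a log resolution. He then proves an Akizuki--Nakano theorem for such forms, using the degeneration theorem of Esnault and Viehweg, Artin vanishing, and induction on the dimension. Davis and Yang \cite[\S 4]{DY26} later derived the vanishing for the Spencer complexes, in the ample case, from Kodaira vanishing for twisted Hodge modules, due to Schnell and Yang \cite{SY26} and to Davis and Vilonen \cite{DV23}. Their deduction is quick, but the work then lies in that more general theorem. In \cite{DV23} it is proved by a semicontinuity theorem for Hodge filtrations and an induction on the dimension of the support.

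Our proof rests on one short exact sequence. Let $\cB$ be a very ample line bundle, view $V=H^0(X,\cB)$ as an affine space, and let $\pi\colon X\times V\to X$ be the projection. The \emph{universal divisor} is $H=\{(x,s)\mid s(x)=0\}\subset X\times V$.

\begin{prop}[=Proposition \ref{key}]\label{propB}
Let $\Delta=\pi^*D+\frac1\ell H$, with $\ell$ a positive integer. For every $p$ there is an exact sequence
$$0\to\cF_{p-1}(\Delta)\otimes\pi^*\cB\to\cF_p(\Delta)\to\pi^*\cG_p(D)\to 0.$$
\end{prop}

When $\cL-D$ is ample we take $\cB=\cL^{\ell}(-\ell D)$ with $\ell$ large. This choice does two things. First, $\sO(\ell\Delta)$ has the root $\pi^*\cL$, so $\Delta$ has a global $\sD$-module, localized along a divisor with affine complement. Second, Serre vanishing kills the higher cohomology of the kernel in Proposition \ref{propB}. So the \emph{graded} pieces for $D$ can be read off, in positive cohomological degrees, from the \emph{filtered} pieces of an ordinary Hodge module, and strictness of the Hodge filtration gives the next statement directly.

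\begin{thm}[=Theorem \ref{main}]\label{thmC}
Let $X$, $D$ and $\cL$ satisfy (1) or (2) of Theorem \ref{thmA}, and fix $k\geq0$ and $i\geq 1$. If
$$H^{i+j-1}\big(X,\Omega_X^{n-j}\otimes\cL\otimes\cG_{k-j}(D)\big)=0\quad\text{for } 1\leq j\leq k,$$
then $H^i\big(X,\omega_X\otimes\cL\otimes\cG_k(D)\big)=0$.
\end{thm}

Theorem \ref{thmA} follows from this and the classical Akizuki--Nakano theorem. Apart from strictness, on which the earlier proofs also depend, case (1) needs only the Hodge ideals of a smooth divisor and the formula for Hodge ideals on a product. A log resolution appears once, in reducing case (2) to case (1).

Several of the ideas are borrowed. An auxiliary very ample divisor with affine complement is standard in proofs of vanishing theorems; see \cite{EV92}, \cite[\S 2.g]{Sai90} and \cite{Che20}. Combining the pole order along such a divisor with Serre vanishing goes back to Griffiths \cite{Gri69}, and Schnell \cite{Sch12} does so for the universal hypersurface in his study of residues. The final cohomology chase is that of \cite{MP19a,MP19b}. The perturbation in case (2) is Chen's. It relies on Lemma \ref{const}, which is known from \cite[Proposition 3.2]{Che20} (compare \cite[Theorem 1.1]{DV23}) and which we reprove. What is new, as far as we know, is the use of Proposition \ref{propB} to replace the vanishing theorems for logarithmic forms and for twisted Hodge modules.

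Section 2 states the results that we quote. Proposition \ref{propB} and Theorem \ref{thmC} are proved in Section 3, and Theorem \ref{thmA} in Section 4.

We use the following conventions.

(a) Unmarked tensor products are over the structure sheaf, and $\Omega_X^b=0$ for $b<0$. Applied to a complex, $R^iq_*$ denotes the hyperdirect image.

(b) For an invertible function $u$ and $\alpha\in\QQ$, we write $P\mapsto u^{\alpha}Pu^{-\alpha}$ for the automorphism of $\sD_X$ that fixes $\sO_X$ and sends a vector field $\xi$ to $\xi-\alpha\,\xi(u)/u$.

\section{Hodge ideals of $\mathbb{Q}$-divisors: basic properties}

In this section $D$ is an effective $\QQ$-divisor with support $Z$ on a smooth variety $X$ of dimension $n$. We first recall the construction of the Hodge filtration \cite[\S 2]{MP19b}. Write locally $D=\frac1\ell\mathrm{div}(h)$, and push forward to $X$ the constant Hodge module on the \'etale cover $y^\ell=h^{-1}$ of $X\setminus Z$. The underlying filtered $\sD_X$-module is the direct sum of its $\mu_\ell$-eigensheaves, and $\sO_X(*Z)h^{-1/\ell}$ is the summand containing $y=h^{-1/\ell}$. A root of $\sO_X(\ell D)$ makes this construction global.

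\begin{lem}[{cf.\ \cite[\S 5]{MP19b}}]\label{root}
Suppose that $\ell D$ is integral and $\sO_X(\ell D)\simeq\cL^\ell$. Then $\cL\otimes\sO_X(*Z)$, with the filtration $\cL\otimes\cF_\bullet(D)$, is a filtered direct summand of a filtered left $\sD_X$-module underlying a mixed Hodge module.
\end{lem}

\begin{proof}
Let $\sigma$ be a section of $\cL^\ell$ with divisor $\ell D$, and let $\widetilde U\to X\setminus Z$ be the \'etale cover obtained by adjoining an $\ell$-th root $\tau$ of $\sigma$. Division by $\tau$ identifies $\cL\otimes\sO_X(*Z)$ with an eigensheaf of the direct image of $\sO_{\widetilde U}$ on $X$. If $e$ is a local generator of $\cL$ and $\sigma=he^\ell$, then $y=e/\tau$ satisfies $y^\ell=h^{-1}$. So locally this is the construction above.
\end{proof}

We need Saito's strictness theorem only for a projection.

\begin{thm}[{\cite[Theorem 2.14]{Sai90}; see also \cite[\S 1]{MP19b}}]\label{strict}
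Assume that $X$ is projective. Let $V$ be a smooth variety, and let $\pi$ and $q$ be the projections of $X\times V$ to $X$ and $V$. Let $(\cM,F)$ be a filtered direct summand of a filtered left $\sD_{X\times V}$-module underlying a mixed Hodge module. Place the relative de Rham complex
$$\DR_{X\times V/V}(\cM)=\big[\cM\to\pi^*\Omega_X^1\otimes\cM\to\cdots\to\pi^*\Omega^n_X\otimes\cM\big]$$
in degrees $-n,\dots,0$, and let $K_k^\bullet$ be its subcomplex with $K_k^{-j}=\pi^*\Omega_X^{n-j}\otimes F_{k-j}\cM$. Then
$$R^iq_*K_k^\bullet\to R^iq_*\DR_{X\times V/V}(\cM)$$
is injective for all $i$ and $k$.
\end{thm}

Next come two local formulas. The second expresses the compatibility of open direct images with external products; for reduced divisors it is \cite[Proposition 4.1]{MP18}.

\begin{prop}[{\cite[Theorem A(ii) and \S 15]{MP19b}}]\label{product}
\textup{(i)} If $Z$ is smooth and $\lceil D\rceil=Z$, then $\cF_p(D)=\sO_X(pZ)$ for all $p\geq 0$.

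\textup{(ii)} If $D_1$ and $D_2$ are effective $\QQ$-divisors on smooth varieties $X_1$ and $X_2$, then, as sheaves of rational functions on $X_1\times X_2$,
$$\cF_p(\mathrm{pr}_1^*D_1+\mathrm{pr}_2^*D_2)=\sum_{a+b=p}\cF_a(D_1)\boxtimes\cF_b(D_2).$$
\end{prop}

The last result, the birational description of Hodge ideals, is used only in the nef case. Let $f\colon Y\to X$ be a log resolution of $(X,Z)$ that is an isomorphism over $X\setminus Z$, and put $E=(f^*Z)_{\mathrm{red}}$. Suppose that $D=\alpha\cdot\mathrm{div}(h)$ and put $g=h\circ f$. Let $C_p(h)$ be the complex whose term in degree $-j$, for $0\leq j\leq n$, is
$$\Omega_Y^{n-j}(\log E)(-\lceil f^*D\rceil)\otimes f^*F_{p-j}\sD_X,$$
and whose differential, in local coordinates $x_1,\dots,x_n$ on $X$, is
\begin{equation}\label{diff}
\eta\otimes P\longmapsto\Big(d\eta-\alpha\frac{dg}{g}\wedge\eta\Big)\otimes P+\sum_{r=1}^n (f^*dx_r\wedge\eta)\otimes\partial_{x_r}P.
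\end{equation}
Functions on $X$ act on $C_p(h)$ by right multiplication on $\sD_X$.

\begin{thm}[{\cite[Theorem 8.1]{MP19b}}]\label{bir}
We have $R^if_*C_p(h)=0$ for $i\neq0$, and there are $\sO_X$-linear isomorphisms
$$\rho_h\colon R^0f_*C_p(h)\xrightarrow{\ \sim\ }\omega_X\otimes\cF_p(D)$$
compatible with the inclusions as $p$ increases. Over $X\setminus Z$ they are induced by $\eta\otimes P\mapsto\eta\cdot(h^{-\alpha}Ph^{\alpha})$, where the dot is the right action of $\sD_X$ on $\omega_X$.
\end{thm}

\section{Approach via the universal divisor}

From now on $X$ is smooth and projective of dimension $n$, and $D$ is an effective $\QQ$-divisor with support $Z$. Given a very ample line bundle $\cB$, let $V=H^0(X,\cB)$, let $\pi\colon X\times V\to X$ and $q\colon X\times V\to V$ be the projections, and let $H\subset X\times V$ be the universal divisor. Thus $\sO_{X\times V}(H)\simeq\pi^*\cB$.

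\begin{prop}[=Proposition \ref{propB}]\label{key}
Let $\Delta=\pi^*D+\frac1\ell H$, with $\ell$ a positive integer. For every $p$ there is an exact sequence
\begin{equation}\label{ses}
0\to\cF_{p-1}(\Delta)\otimes\pi^*\cB\to\cF_p(\Delta)\to\pi^*\cG_p(D)\to 0.
\end{equation}
\end{prop}

\begin{proof}
Let $s_1,\dots,s_N$ be a basis of $V$, with dual coordinates $t_1,\dots,t_N$. Cover $X$ by affine open sets $X_0$ on each of which some basis vector, say $s_1$, has no zeros. On $X_0\times V$ the divisor $H$ is defined by
$$t=t_1+t_2\frac{s_2}{s_1}+\dots+t_N\frac{s_N}{s_1}.$$
The functions $t,t_2,\dots,t_N$ give an isomorphism $X_0\times V\simeq X_0\times\mathbb{A}^N$ over $X_0$, under which $H$ is pulled back from a hyperplane of $\mathbb{A}^N$. Proposition \ref{product} therefore gives
\begin{equation}\label{sum}
\cF_p(\Delta)=\sum_{j\geq0}\big(\pi^*\cF_{p-j}(D)\big)(jH).
\end{equation}
This is an equality of sheaves of rational functions, so it holds on all of $X\times V$. Comparing it with the same formula for $p-1$, we get
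$$\cF_p(\Delta)=\pi^*\cF_p(D)+\cF_{p-1}(\Delta)(H).$$

The intersection of these two summands is $\pi^*\cF_{p-1}(D)$. Indeed, both contain this sheaf. Conversely, expand a section over $X_0\times V$ as a polynomial in $t^{\pm1},t_2,\dots,t_N$ whose coefficients are rational functions on $X_0$. A section of the first summand has no negative powers of $t$, and by \eqref{sum} a section of the second has all its coefficients in $\cF_{p-1}(D)$. Hence
$$\cF_p(\Delta)\big/\cF_{p-1}(\Delta)(H)\simeq\pi^*\cF_p(D)\big/\pi^*\cF_{p-1}(D)=\pi^*\cG_p(D),$$
which is the assertion.
\end{proof}

The next lemma lets us decrease $D$ slightly.

\begin{lem}\label{const}
Let $D'$ be another effective $\QQ$-divisor with support $Z$, and let $f$ be as in Theorem \ref{bir}. If $\lceil f^*D'\rceil=\lceil f^*D\rceil$, then $\cG_p(D')\simeq\cG_p(D)$ for all $p$.
\end{lem}

\begin{proof}
The first summand in \eqref{diff} does not raise the order of $P$, so it disappears in $\overline C_p=C_p(h)/C_{p-1}(h)$. Hence $\overline C_p$ is a complex of $\sO_Y$-modules defined on all of $Y$, and it is the same for $D$ and $D'$. Fix $\alpha$ such that $\frac1\alpha D$ is integral. By Theorem \ref{bir}, each local equation $h$ of $\frac1\alpha D$ gives a local isomorphism
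$$\overline\rho_h\colon R^0f_*\overline C_p\xrightarrow{\ \sim\ }\omega_X\otimes\cG_p(D).$$
It suffices to show that these glue, since the same argument then applies to $D'$.

Let $u$ be an invertible function. Since
$$\partial_{x_r}\cdot u^\alpha Pu^{-\alpha}=u^\alpha(\partial_{x_r}P)u^{-\alpha}+\alpha\frac{\partial_{x_r}(u)}{u}\cdot u^\alpha Pu^{-\alpha},$$
the rule $\eta\otimes P\mapsto\eta\otimes u^\alpha Pu^{-\alpha}$ is an isomorphism of complexes $\theta\colon C_p(h)\to C_p(uh)$. The formula in Theorem \ref{bir} shows that $\rho_{uh}\circ R^0f_*\theta=\rho_h$ outside $Z$, and hence everywhere, because $\omega_X\otimes\cF_p(D)$ is torsion-free. Conjugation preserves principal symbols, so $\theta$ induces the identity on $\overline C_p$. Thus $\overline\rho_{uh}=\overline\rho_h$.
\end{proof}

\begin{thm}[=Theorem \ref{thmC}]\label{main}
Let $\cL$ be a line bundle on $X$ such that either
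\begin{enumerate}
\item $\cL-D$ is ample, or
\item $\cL-D$ is nef and $Z$ contains the support of an ample effective divisor.
\end{enumerate}
Fix $k\geq0$ and $i\geq 1$. If
\begin{equation}\label{hyp}
H^{i+j-1}\big(X,\Omega_X^{n-j}\otimes\cL\otimes\cG_{k-j}(D)\big)=0\quad\text{for } 1\leq j\leq k,
\end{equation}
then $H^i\big(X,\omega_X\otimes\cL\otimes\cG_k(D)\big)=0$.
\end{thm}

\begin{proof}
(1) Take $\ell$ so large and divisible that $\ell D$ is integral, $\cB=\cL^\ell(-\ell D)$ is very ample, and
\begin{equation}\label{serre}
H^a\big(X,\Omega_X^b\otimes\cL\otimes\cG_p(D)\otimes\cB^m\big)=0\quad\text{for all } a,m\geq1,\ p\leq k\text{ and all } b.
\end{equation}
Serre vanishing allows this, since the sheaves $\Omega_X^b\otimes\cL\otimes\cG_p(D)$ with $p\leq k$ do not depend on $\ell$ and only finitely many of them are nonzero. On $X\times V$ put
$$\Delta=\pi^*D+\tfrac1\ell H\qquad\text{and}\qquad\cE^b_p=\pi^*(\Omega_X^b\otimes\cL)\otimes\cF_p(\Delta).$$

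We first compute the higher direct images of $\cE^b_p$ for $p\leq k$. For a coherent sheaf $\mathcal{N}$ on $X$ we have $R^aq_*\pi^*\mathcal{N}=H^a(X,\mathcal{N})\otimes_{\mathbb{C}}\sO_V$. By repeated use of \eqref{ses}, the sheaf $\cE^b_{p-1}\otimes\pi^*\cB$ has a finite filtration with quotients
$$\pi^*\big(\Omega_X^b\otimes\cL\otimes\cG_{p-m}(D)\otimes\cB^m\big),\qquad 1\leq m\leq p,$$
so it is $q_*$-acyclic by \eqref{serre}. One more use of \eqref{ses} gives
\begin{equation}\label{compare}
R^aq_*\cE^b_p\simeq H^a\big(X,\Omega_X^b\otimes\cL\otimes\cG_p(D)\big)\otimes_{\mathbb{C}}\sO_V\quad\text{for } a\geq1,\ p\leq k.
\end{equation}

Next, $\sO_{X\times V}(\ell\Delta)\simeq\pi^*\cL^\ell$. Let $S$ be the support of $\Delta$. By Lemma \ref{root}, applied on $X\times V$, we may use Theorem \ref{strict} for $\cM=\pi^*\cL\otimes\sO_{X\times V}(*S)$, and the subcomplex appearing there is
$$K_k^\bullet=\big[\cE^0_{k-n}\to\cdots\to\cE^{n-1}_{k-1}\to\cE^n_k\big].$$
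The complement of $H$ is affine, because $\cB$ is very ample and $V$ is affine. The complement of $S$ is obtained from it by removing a Cartier divisor, so it is affine too. The terms of $\DR_{X\times V/V}(\cM)$ are direct images of quasi-coherent sheaves on this affine open set, hence are $q_*$-acyclic. They lie in degrees $\leq0$, so $R^iq_*\DR_{X\times V/V}(\cM)=0$. By Theorem \ref{strict},
\begin{equation}\label{K}
R^iq_*K_k^\bullet=0.
\end{equation}

Finally, let $Q^\bullet$ be the quotient of $K_k^\bullet$ by its last term $\cE^n_k$. The nonzero terms of $Q^\bullet$ are among the $\cE^{n-j}_{k-j}$, in degree $-j$, with $1\leq j\leq k$. For these $j$ we have $R^{i+j-1}q_*\cE^{n-j}_{k-j}=0$ by \eqref{hyp} and \eqref{compare}. Hence $R^{i-1}q_*Q^\bullet=0$. The exact sequence
$$R^{i-1}q_*Q^\bullet\to R^iq_*\cE^n_k\to R^iq_*K_k^\bullet$$
and \eqref{K} now give $R^iq_*\cE^n_k=0$. By \eqref{compare}, this is the required vanishing.

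(2) Let $A$ be an ample effective divisor supported in $Z$, and let $f$ be as in Theorem \ref{bir}. For small rational $\varepsilon>0$, the $\QQ$-divisor $D'=D-\varepsilon A$ is effective with support $Z$, it satisfies $\lceil f^*D'\rceil=\lceil f^*D\rceil$, and $\cL-D'$ is ample. By Lemma \ref{const}, replacing $D$ by $D'$ changes neither \eqref{hyp} nor the conclusion. So case (1) applies.
\end{proof}

\section{The vanishing theorem for Hodge ideals}

It remains to pass from $\cG_k(D)$ to $\cF_k(D)$.

\begin{thm}[=Theorem \ref{thmA}]\label{van}
Let $D$ be an effective $\QQ$-divisor with support $Z$ on an $n$-dimensional smooth complex projective variety $X$. Let $\cL$ be a line bundle such that either
\begin{enumerate}
\item $\cL-D$ is ample, or
\item $\cL-D$ is nef and $Z$ contains the support of an ample effective divisor.
\end{enumerate}
Fix $k\geq 0$, and suppose that $I_p(D)=\sO_X(Z-\lceil D\rceil)$ and that $\cL((p+1)Z-\lceil D\rceil)$ is ample whenever $0\leq p\leq k-1$. Then
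$$H^i\big(X,\omega_X\otimes\cL(kZ)\otimes I_k(D)\big)=0\quad\text{for } i\geq 2.$$
The same is true for $i=1$ provided that
\begin{equation}\label{extra}
H^{k-p}\big(X,\Omega_X^{n-k+p}\otimes\cL((p+1)Z-\lceil D\rceil)\big)=0\quad\text{for } 0\leq p\leq k-1.
\end{equation}
\end{thm}

\begin{proof}
Write $\cF_p=\cF_p(D)$ and $\cG_p=\cG_p(D)$. The sheaf $\cL\otimes\cF_p$ is zero for $p<0$, and for $0\leq p<k$ it is the ample line bundle $\cL((p+1)Z-\lceil D\rceil)$. The Akizuki--Nakano theorem \cite{AN54} therefore gives
\begin{equation}\label{nakano}
H^a(X,\Omega_X^b\otimes\cL\otimes\cF_p)=0\quad\text{for } a+b>n,\ p<k.
\end{equation}

Fix $i\geq1$, and assume \eqref{extra} if $i=1$. For $1\leq j\leq k$ consider the exact sequence
\begin{multline*}
H^{i+j-1}(X,\Omega_X^{n-j}\otimes\cL\otimes\cF_{k-j})\to H^{i+j-1}(X,\Omega_X^{n-j}\otimes\cL\otimes\cG_{k-j})\\
\to H^{i+j}(X,\Omega_X^{n-j}\otimes\cL\otimes\cF_{k-j-1}).
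\end{multline*}
The last group is zero by \eqref{nakano}. The first is zero by \eqref{nakano} if $i\geq2$, and by \eqref{extra} with $p=k-j$ if $i=1$. Thus \eqref{hyp} holds. In the exact sequence
$$H^i(X,\omega_X\otimes\cL\otimes\cF_{k-1})\to H^i(X,\omega_X\otimes\cL\otimes\cF_k)\to H^i(X,\omega_X\otimes\cL\otimes\cG_k)$$
the last group is then zero by Theorem \ref{main}, and the first is zero by \eqref{nakano}. Since $\cL\otimes\cF_k=\cL(kZ)\otimes I_k(D)$, the theorem follows.
\end{proof}

For $k\geq1$ the other hypotheses already supply a suitable perturbation of $D$.

\begin{var}
If $k\geq1$, condition (2) in Theorem \ref{van} can be weakened to the condition that $\cL-D$ is nef.
\end{var}

\begin{proof}
In case (2) of Theorem \ref{main} we used only that $A$ is effective, is supported in $Z$, and makes $\cL-D+\varepsilon A$ ample for small $\varepsilon>0$. The $\QQ$-divisor $A=D+Z-\lceil D\rceil$ has these properties, because
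$$\cL-D+\varepsilon A=(1-\varepsilon)(\cL-D)+\varepsilon\,\cL(Z-\lceil D\rceil)$$
and $\cL(Z-\lceil D\rceil)$ is ample by the hypothesis for $p=0$.
\end{proof}

\end{document}
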